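\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\USA}{USA}
\DeclareMathOperator{\GM}{GM}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathfrak{Q}}
\newcommand{\cT}{\mathfrak{T}}
\newcommand{\ti}{\mathsf{t}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\ort}{\operatorname{O}_n(\R)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem*{exa*}{Example}
\theoremstyle{remark}
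\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Positive trace polynomials: short proofs]{Short proofs of the trace Positivstellens\"atze and of the failure of the universal Procesi-Schacher conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klep, \v{S}penko and Vol\v{c}i\v{c} established Positivstellens\"atze for trace polynomials on $n\times n$ matrices and disproved the universal Procesi-Schacher conjecture for $n=3$. We give short proofs of both results. The Krivine-Stengle Positivstellensatz is derived from Hilbert's Nullstellensatz and a lemma of linear algebra, with no structure theory of algebras with involution. The Schm\"udgen and Putinar versions follow in a few lines. The conjecture is disproved for every $n\ge3$: a comparison of leading monomials shows that $\tr(\Xi\Xi^\ti)$, for a generic matrix $\Xi$, is not a sum of hermitian squares in the universal central simple algebra with orthogonal involution.
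\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The Krivine-Stengle theorem certifies the positivity of a real polynomial on a semialgebraic set by an identity between weighted sums of squares. On compact sets, the theorems of Schm\"udgen \cite{Schm} and Putinar \cite{Put} dispense with denominators. See \cite{Mar} for all three.

For noncommutative polynomials evaluated on matrices of all sizes, sums of hermitian squares suffice by Helton's theorem \cite{Hel}. The theory for a fixed size goes back to Procesi and Schacher \cite{PS}. Their certificates carry traces of hermitian squares as weights. They showed that these weights can be dropped in degree $2$ and asked about higher degrees. Counterexamples in particular central simple algebras appear in \cite{KU,SS}, and \cite{AU} analyzes the question through signatures of hermitian forms. Klep, \v{S}penko and Vol\v{c}i\v{c} \cite{KSV} obtained two main results on generic matrices: a Krivine-Stengle Positivstellensatz for trace polynomials, with variants for compact sets, and a negative answer for the universal algebra of degree $3$. Degree $4$ was left open there. This note simplifies the proofs of both results and settles all degrees.

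Fix $n,g\ge1$. Let $\Xi_1,\dots,\Xi_g$ be $n\times n$ matrices whose entries form a set $\bxi$ of independent commuting variables. The traces of words in $\Xi_j,\Xi_j^\ti$ generate an $\R$-algebra $T_n\subseteq\R[\bxi]$, whose elements we identify with scalar matrices. The {\bf trace ring} $\TT_n\subseteq\M_n(\R[\bxi])$ is generated by $T_n$ and the $\Xi_j,\Xi_j^\ti$. Its elements are the {\bf trace polynomials}, and $\Sym\TT_n$ consists of the symmetric ones. The {\bf universal central simple algebra with orthogonal involution} is
$$\USA_n=\{c^{-1}h\colon h\in\TT_n,\ c\in T_n\setminus\{0\}\}.$$
A symmetric element of $\USA_n$ is {\bf totally positive} if all its values on $\M_n(\R)^g$ are positive semidefinite. The universal Procesi-Schacher conjecture asserts that such an element is a sum of {\bf hermitian squares} $ff^\ti$ with $f\in\USA_n$.

\begin{exa*}
The element $\tr(\Xi_1\Xi_1^\ti)$ is the sum of the squares of the entries of $\Xi_1$, so it is totally positive. For $n=2$ it is a sum of two hermitian squares:
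$$\tr(\Xi_1\Xi_1^\ti)=\Xi_1\Xi_1^\ti+(\tr(\Xi_1)-\Xi_1^\ti)(\tr(\Xi_1)-\Xi_1^\ti)^\ti.$$
\end{exa*}

For $S\subseteq\Sym\TT_n$ put $K_S=\{X\in\M_n(\R)^g\colon s(X)\succeq0\text{ for all }s\in S\}$. Following \cite{KSV}, a {\bf cyclic quadratic module} is a set $\cQ\subseteq\Sym\TT_n$ that contains $1$ and is closed under addition, under $\tr$, and under $q\mapsto hqh^\ti$ for $h\in\TT_n$. It is a {\bf cyclic preordering} if, in addition, products of elements of $\cQ\cap T_n$ lie in $\cQ$. It is {\bf archimedean} if each $h\in\TT_n$ satisfies $r-hh^\ti\in\cQ$ for some rational $r>0$. We write $\cT_S$ for the smallest cyclic preordering containing $S$.

\subsection{Main results and reader's guide}

Section \ref{s:prelim} states the classical facts we need. No result of \cite{KSV} is used in the proofs of Theorems \ref{ta:ps}--\ref{ta:comp}. Section \ref{s:ps} shows that the element in the example above is already a counterexample.

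\begin{thmA}\label{ta:ps}
For all $n\ge3$ and $g\ge1$, the totally positive element $\tr(\Xi_1\Xi_1^\ti)$ is not a sum of hermitian squares in $\USA_n$.
\end{thmA}

The case $n=3$ contains \cite[Theorem 3.2]{KSV}. That proof splits $\USA_3$, determines its involution, verifies a transcendence basis of its center by computer, and constructs a semiordering. Ours compares one diagonal entry on the two sides of a supposed identity, as is done in \cite{KU,KSV}. The difference is that we do so in $\M_n(\R[\bxi])$, where one sign change gives the contradiction. To our knowledge the cases $n\ge4$ are new.

Section \ref{s:ks} proves the Krivine-Stengle Positivstellensatz \cite[Theorem 4.13]{KSV}.

\begin{thmA}\label{ta:ks}
Let $S\subset\Sym\TT_n$ be finite and $a\in\Sym\TT_n$. Then
\begin{enumerate}[label={\rm(\arabic*)}]
\item $a\succeq0$ on $K_S$ $\iff$ there are $t_1,t_2\in\cT_S$ and $k\ge1$ with $at_1=t_1a=a^{2k}+t_2$;
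\item $a\succ0$ on $K_S$ $\iff$ there are $t_1,t_2\in\cT_S$ with $at_1=t_1a=1+t_2$;
\item $a=0$ on $K_S$ $\iff$ there is $k\ge1$ with $-a^{2k}\in\cT_S$.
\end{enumerate}
\end{thmA}

We keep the outer frame of \cite{KSV}, which applies the abstract Positivstellensatz to the commutative ring $T_n[a]$. The difficulty then lies in the following extension theorem \cite[Theorem 4.8]{KSV}.

\begin{thmA}\label{ta:hom}
An $\R$-algebra homomorphism $\phi$ from $T_n$ to a real closed field $R\supseteq\R$ is the evaluation at a point of $\M_n(R)^g$ if and only if $\phi(\tr(hh^\ti))\ge0$ for every $h\in\TT_n$.
\end{thmA}

The original proof passes to a semisimple algebra and invokes the structure theory of Cayley-Hamilton algebras and the classification of positive involutions. It then controls the multiplicities of quaternionic factors by a Pfaffian trace identity. We instead find a \emph{complex} point and conjugate it to a real one. The first step adapts the averaging argument in Procesi's converse to the Cayley-Hamilton theorem \cite{Pro87}. The second adapts the Frobenius-Schur argument for real representations \cite[\S13.2]{Ser}, with an orthonormal basis of an algebra in place of a group. The resulting point satisfies the matrix constraints automatically. This removes the other main step of \cite{KSV}, the reduction to finitely many central constraints by compactness of the real spectrum.

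Section \ref{s:comp} deduces the Schm\"udgen and Putinar Positivstellens\"atze \cite[Theorems 5.3 and 5.7]{KSV}. The Gelfand-Naimark-Segal construction used there for the latter is not needed.

\begin{thmA}\label{ta:comp}
Let $a\in\Sym\TT_n$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $S\subset\Sym\TT_n$ is finite, $K_S$ is compact and $a\succ0$ on $K_S$, then $a\in\cT_S$.
\item If $\cQ$ is an archimedean cyclic quadratic module and $a\succ0$ on $K_\cQ$, then $a\in\cQ$.
\end{enumerate}
\end{thmA}

\section{Preliminaries}\label{s:prelim}

\subsection{The Reynolds operator}

Trace polynomials are equivariant: $h(uXu^\ti)=uh(X)u^\ti$ for $u\in\ort$, where $u$ conjugates every matrix of the tuple $X$. Conversely, by the first fundamental theorem of invariant theory \cite[Theorems 7.1 and 7.2]{Pro76}, every equivariant element of $\M_n(\R[\bxi])$ lies in $\TT_n$. Integration against the Haar probability measure,
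$$\rho(F)(X)=\int_{\ort}u^\ti F(uXu^\ti)u\,du,$$
therefore defines a linear map $\rho\colon\M_n(\R[\bxi])\to\TT_n$. The formula shows that
\begin{equation}\label{e:rey}
\rho(1)=1,\qquad \rho(\tr(Fh))=\tr(\rho(F)h)\qquad\text{for } F\in\M_n(\R[\bxi]),\ h\in\TT_n.
\end{equation}

\subsection{Real closed fields}

Throughout, $R\supseteq\R$ is a real closed field and $C=R[\sqrt{-1}]$ is its algebraic closure. For a matrix $a$ over $C$, write $\bar a$ for its entrywise conjugate and put $a^*=\bar a^\ti$. By {\bf Tarski's transfer principle} \cite[Section 1.4]{Mar}, a first-order statement about ordered fields, with real parameters, holds over $R$ if it holds over $\R$. In particular, the spectral theorem and the following two factorizations hold over $R$ and $C$.
\begin{itemize}
\item A positive definite hermitian matrix has the form $L^*L$ with $L$ invertible.
\item (Autonne-Takagi, \cite[Corollary 4.4.4]{HJ}.) An invertible symmetric matrix over $C$ has the form $UD^2U^\ti$, where $U^*U=1$ and $D$ is diagonal with positive entries in $R$.
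\end{itemize}

\subsection{The abstract Positivstellensatz}\label{ss:abs}

Let $B$ be a commutative $\R$-algebra. Let $P\subseteq B$ be a preordering, that is, a subset that contains all squares and is closed under sums and products. Let $a\in B$, and consider all $\R$-algebra homomorphisms $\psi$ from $B$ to real closed fields such that $\psi\ge0$ on $P$. By \cite[Theorem 2.5.2]{Mar}:
\begin{enumerate}[label={\rm(\arabic*)}]
\item if always $\psi(a)\ge0$, then $t_1a=a^{2k}+t_2$ for some $t_1,t_2\in P$ and $k\ge1$;
\item if always $\psi(a)>0$, then $t_1a=1+t_2$ for some $t_1,t_2\in P$;
\item if always $\psi(a)=0$, then $-a^{2k}\in P$ for some $k\ge1$.
\end{enumerate}

\section{A counterexample in every degree $n\ge3$}\label{s:ps}

\begin{proof}[Proof of Theorem \ref{ta:ps}]
Write $\Xi_1=(\xi_{ij})$ and suppose that $\tr(\Xi_1\Xi_1^\ti)$ is a sum of hermitian squares in $\USA_n$. Clearing denominators gives $c^2\tr(\Xi_1\Xi_1^\ti)=\sum_kh_kh_k^\ti$ with $c\in T_n\setminus\{0\}$ and $h_k\in\TT_n$. The $(1,1)$-entry of this identity is
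$$c^2\sum_{i,j}\xi_{ij}^2=\sum_{k,j}(h_k)_{1j}^2.$$
Order the monomials of $\R[\bxi]$ lexicographically, with $\xi_{23}$ as the largest variable, and let $\lm$ denote the leading monomial. The left side has leading monomial $\lm(c)^2\xi_{23}^2$. The nonzero squares on the right have positive leading coefficients, so their largest leading monomial does not cancel. Hence
\begin{equation}\label{e:lm}
\lm(c)\,\xi_{23}=\lm\big((h_k)_{1j}\big)\qquad\text{for some }k,j.
\end{equation}

Choose $i\in\{2,3\}$ with $i\ne j$. Conjugate all the generic matrices by the diagonal matrix with $-1$ in position $i$ and $1$ in the other positions. This substitution multiplies each monomial by a sign. By equivariance it fixes $c$, and it fixes $(h_k)_{1j}$ because $i\notin\{1,j\}$. So it fixes their leading monomials. But it sends $\xi_{23}$ to $-\xi_{23}$, contradicting \eqref{e:lm}.
\end{proof}

Since the conjecture is true for $n=2$ \cite{PS}, this decides it in all degrees.

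\section{The Krivine-Stengle Positivstellensatz}\label{s:ks}

\subsection{Real forms of matrix algebras}

Note that the hypothesis of the next lemma involves the transpose, not the conjugate transpose.

\begin{lem}\label{l:real}
Let $\cA$ be a unital $R$-subalgebra of $\M_n(C)$ that is closed under transposition. Assume that $\tr(\cA)\subseteq R$ and that $\tr(aa^\ti)>0$ for all nonzero $a\in\cA$. Then $u^\ti\cA u\subseteq\M_n(R)$ for some $u\in\M_n(C)$ with $uu^\ti=1$.
\end{lem}

\begin{proof}
Let $e_1,\dots,e_m$ be an orthonormal $R$-basis of $\cA$ for the inner product $\tr(ab^\ti)$, and put
$$H=\sum_k\bar e_ke_k^\ti=\sum_k(e_k^\ti)^*e_k^\ti.$$
This hermitian matrix is positive definite, because $1$ lies in the span of the $e_k^\ti$. Given $a\in\cA$, put $\alpha_{kl}=\tr(ae_ke_l^\ti)\in R$. Expanding in the orthonormal bases $(e_l)$ and $(e_k^\ti)$ gives $ae_k=\sum_l\alpha_{kl}e_l$ and $e_l^\ti a=\sum_k\alpha_{kl}e_k^\ti$. Therefore
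\begin{equation}\label{e:H}
\bar aH=\sum_{k,l}\alpha_{kl}\bar e_le_k^\ti=Ha.
\end{equation}

Factor $H=L^*L$ and then $LL^\ti=UD^2U^\ti$ as in Section \ref{s:prelim}, with $D=\diag(d_1,\dots,d_n)$. The matrix $u=L^{-1}UD$ satisfies $uu^\ti=1$ and $u^*Hu=D^2$. For $a\in\cA$ and $b=u^\ti au$, equation \eqref{e:H} gives
$$\bar bD^2=u^*\bar aHu=u^*Hau=D^2b,\qquad\text{that is,}\qquad \bar b_{ij}d_j^2=d_i^2b_{ij}.$$
If $b_{ij}\ne0$, then taking absolute values shows $d_i=d_j$, and so $\bar b_{ij}=b_{ij}$. Thus $b\in\M_n(R)$.
\end{proof}

\subsection{The extension theorem}

The condition in Theorem \ref{ta:hom} is necessary, since $\tr(hh^\ti)$ is a sum of squares in $\R[\bxi]$. Sufficiency is part (a) of the next theorem.

\begin{thm}\label{t:hom}
Let $\phi\colon T_n\to R$ be an $\R$-algebra homomorphism with $\phi(\tr(hh^\ti))\ge0$ for all $h\in\TT_n$. Then there is $X\in\M_n(R)^g$ such that
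\begin{enumerate}[label={\rm(\alph*)}]
\item $c(X)=\phi(c)$ for all $c\in T_n$;
\item $s(X)\succeq0$ whenever $s\in\Sym\TT_n$ satisfies $\phi(\tr(hsh^\ti))\ge0$ for all $h\in\TT_n$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\TT_R=R\otimes_\R\TT_n\subseteq\M_n(R[\bxi])$. Extend $\phi$ and $\rho$ by $R$-linearity, so that \eqref{e:rey} holds for $F\in\M_n(R[\bxi])$ and $h\in\TT_R$. Put $\tau=\phi\circ\tr\colon\TT_R\to R$.

\smallskip\noindent{\sc Step 1:} Extension of scalars.
Let $s$ be as in (b); for instance, $s=1$. We claim that
\begin{equation}\label{e:pos}
\tau(hsh^\ti)\ge0\qquad\text{for all }h\in\TT_R.
\end{equation}
Write $h=\sum_ir_ih_i$ with $r_i\in R$ and $h_i\in\TT_n$. The symmetric matrix $G=(\tau(h_ish_j^\ti))_{ij}$ has entries in the ring $\phi(T_n)$. For $c_i\in T_n$ and $f=\sum_ic_ih_i\in\TT_n$ we have
$$\sum_{i,j}\phi(c_i)\phi(c_j)G_{ij}=\tau(fsf^\ti)\ge0.$$
So $G$ is positive semidefinite over the fraction field of $\phi(T_n)$. Diagonalizing $G$ by a congruence over that field shows that it remains so over $R$. This proves \eqref{e:pos}.

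\smallskip\noindent{\sc Step 2:} A complex point.
Let $N=\{h\in\TT_R\colon\tau(hh^\ti)=0\}$. By \eqref{e:pos} with $s=1$ and the Cauchy-Schwarz inequality, $\tau(fh)=0$ for all $f\in\TT_R$ and $h\in N$. The entries of the elements of $N$ generate a proper ideal of $R[\bxi]$. Otherwise $1=\sum_i\tr(F_ih_i)$ for some $F_i\in\M_n(R[\bxi])$ and $h_i\in N$, and applying $\rho$ and then $\phi$ gives
$$1=\sum_i\tau(\rho(F_i)h_i)=0.$$
By Hilbert's Nullstellensatz there is $Z\in\M_n(C)^g$ with $h(Z)=0$ for all $h\in N$. For $c\in T_n$ we have $c-\phi(c)\in N$, so $c(Z)=\phi(c)$. Consequently $\tr(h(Z))=\tau(h)$ for all $h\in\TT_R$.

\smallskip\noindent{\sc Step 3:} A real point.
The $R$-algebra $\cA=\{h(Z)\colon h\in\TT_R\}$ is closed under transposition, and its traces lie in $R$. Moreover $\tr(h(Z)h(Z)^\ti)=\tau(hh^\ti)\ge0$, and equality forces $h\in N$ and hence $h(Z)=0$. So Lemma \ref{l:real} provides $u$ with $uu^\ti=1$ and $X=u^\ti Zu\in\M_n(R)^g$. Every word in $X_j,X_j^\ti$ is conjugate to the same word in $Z_j,Z_j^\ti$. This proves (a).

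\smallskip\noindent{\sc Step 4:} The constraints.
Let $s$ be as in (b), and let $\lambda\in R$ be an eigenvalue of $s(X)$, of multiplicity $m$. Choose a polynomial $p$ over $R$ that equals $1$ at $\lambda$ and $0$ at the other eigenvalues. For $h=p(s)\in\TT_R$, part (a) and \eqref{e:pos} give
$$m\lambda=\tr\big((hsh^\ti)(X)\big)=\tau(hsh^\ti)\ge0.\qedhere$$
\end{proof}

\begin{rem}
Theorem \ref{ta:hom} is closely related to the Procesi-Schwarz description of real orbit spaces \cite{PSw}. That theorem requires the positive semidefiniteness of a matrix which, in our setting, is a sum of matrices $G$ as in Step 1 with $s=1$. Thus Step 1, which tests $G$ on vectors over $\phi(T_n)$ rather than over $\R$, also overcomes the obstacle described in \cite[Appendix B]{KSV}. The proof above does not use \cite{PSw}.
\end{rem}

\subsection{Stellens\"atze}

For $a\in\Sym\TT_n$, the subring $T_n[a]$ of $\TT_n$ is commutative and consists of symmetric elements.

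\begin{cor}\label{c:eig}
Let $\cQ$ be a cyclic quadratic module and $a\in\Sym\TT_n$. Let $\psi\colon T_n[a]\to R$ be an $\R$-algebra homomorphism that is nonnegative on $\cQ\cap T_n$. Then $\psi(a)$ is an eigenvalue of $a(X)$ for some $X\in\M_n(R)^g$ satisfying $q(X)\succeq0$ for all $q\in\cQ$.
\end{cor}

\begin{proof}
We have $1\in\cQ$, and $\tr(hqh^\ti)\in\cQ\cap T_n$ for all $q\in\cQ$ and $h\in\TT_n$. So Theorem \ref{t:hom} applies to $\psi|_{T_n}$ and yields a point $X$ at which every $q\in\cQ$ is positive semidefinite. By Newton's identities the characteristic polynomial of $a$ has coefficients in $T_n$, and $\psi$ maps them to those of $a(X)$. Applying $\psi$ to the Cayley-Hamilton equation of $a$ shows that $\psi(a)$ is an eigenvalue of $a(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ta:ks}]
$(\Rightarrow)$ Since $\cT_S\cap T_n$ is closed under multiplication,
\begin{equation}\label{e:P}
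P_a=\Big\{\sum_ic_ib_i^2\colon c_i\in\cT_S\cap T_n,\ b_i\in T_n[a]\Big\}
\end{equation}
is a preordering of $T_n[a]$. It is contained in $\cT_S$ because $c_ib_i^2=b_ic_ib_i^\ti$. Let $\psi\colon T_n[a]\to R$ be an $\R$-algebra homomorphism to a real closed field with $\psi\ge0$ on $P_a$. By Corollary \ref{c:eig}, $\psi(a)$ is an eigenvalue of $a(X)$, where $X\in\M_n(R)^g$ and $s(X)\succeq0$ for all $s\in S$. As $S$ is finite, Tarski's principle transfers the hypothesis on $a$ from $K_S$ to $X$. Hence $\psi(a)\ge0$, $\psi(a)>0$ or $\psi(a)=0$ in cases (1), (2), (3), respectively. The abstract Positivstellensatz of Section \ref{ss:abs} now gives the required certificates, with $t_1,t_2\in P_a$. In particular $t_1$ commutes with $a$.

$(\Leftarrow)$ The symmetric trace polynomials that are positive semidefinite on $K_S$ form a cyclic preordering, which therefore contains $\cT_S$. Let $X\in K_S$, and let $a(X)v=\lambda v$ for a unit vector $v\in\R^n$. The three certificates give
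$$\lambda\,v^\ti t_1(X)v\ge\lambda^{2k},\qquad \lambda\,v^\ti t_1(X)v\ge1,\qquad \lambda^{2k}\le0,$$
respectively. Since $v^\ti t_1(X)v\ge0$, they force $\lambda\ge0$, $\lambda>0$ and $\lambda=0$.
\end{proof}

\begin{rem}
The introduction of \cite{KSV} also states Theorem \ref{ta:ks}(1) for the free trace ring $\TT$, whose center is generated by formal traces $\Tr(w)$. There the certificate is an identity of functions on $\M_n(\R)^g$. This version follows by lifting along the evaluation map $\pi\colon\TT\to\TT_n$, which is surjective and respects involution and trace. Indeed, $\pi$ maps the cyclic preordering $\cT$ generated by $S\subset\Sym\TT$ onto $\cT_{\pi(S)}$. The only point to check is that $\pi(\cT)\cap T_n$ is closed under multiplication. If $q\in\cT$ and $\pi(q)\in T_n$, then $\pi(q)$ is also the image of the central element $\Tr(q)/n\in\cT$, and products of central elements of $\cT$ stay in $\cT$.
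\end{rem}

\section{Compact semialgebraic sets}\label{s:comp}

\subsection{Schm\"udgen's Positivstellensatz}

We use the commutative theorem \cite{Schm} in the following form. Let $B$ be a finitely generated commutative $\R$-algebra and $t_1,\dots,t_\ell\in B$. Suppose that the $\R$-algebra homomorphisms $\psi\colon B\to\R$ with all $\psi(t_i)\ge0$ are uniformly bounded on a finite set of generators of $B$, and that they all satisfy $\psi(a)>0$. Then $a$ lies in the preordering generated by the $t_i$. (To reduce to a polynomial ring, add the defining equations of $B$, with both signs, to the constraints.)

\begin{proof}[Proof of Theorem \ref{ta:comp}(1)]
The $\R$-algebra $T_n$ has finitely many generators $y_1,\dots,y_m$ \cite[Theorem 7.3]{Pro76}. For large $r\in\R$, the element $b=r-a^2-\sum_iy_i^2$ of $T_n[a]$ is positive definite on $K_S$. In the notation \eqref{e:P} we have $P_b\subseteq P_a$. So the proof of Theorem \ref{ta:ks}(2) gives $t_1,\dots,t_4\in P_a$ with
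$$t_1a=1+t_2,\qquad t_3b=1+t_4.$$
Any $\psi\colon T_n[a]\to\R$ that is nonnegative at $t_1,\dots,t_4$ then satisfies $\psi(a)>0$ and $\psi(b)>0$. The second inequality bounds $\psi$ on the generators $a,y_1,\dots,y_m$. Hence $a\in P_a\subseteq\cT_S$.
\end{proof}

\subsection{Putinar's Positivstellensatz}

As in \cite{KSV}, we use Jacobi's representation theorem \cite[Theorem 5.4.4]{Mar}. Let $B$ be a commutative $\R$-algebra. Let $M\subseteq B$ contain $1$ and be closed under addition and under multiplication by squares. Assume that for each $b\in B$ there is $r>0$ with $r-b^2\in M$. If $\psi(a)>0$ for every $\R$-algebra homomorphism $\psi\colon B\to\R$ that is nonnegative on $M$, then $a\in M$.

\begin{proof}[Proof of Theorem \ref{ta:comp}(2)]
These assumptions on $M$ hold for $B=T_n[a]$ and $M=\cQ\cap B$. If $\psi\colon B\to\R$ is nonnegative on $M$, then by Corollary \ref{c:eig} the number $\psi(a)$ is an eigenvalue of $a(X)$ for some $X\in K_\cQ$. Hence $\psi(a)>0$, and so $a\in M\subseteq\cQ$.
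\end{proof}

\begin{rem}
A traceless analog of Theorem \ref{ta:comp}(2), for the algebra $\GM_n$ generated by the $\Xi_j,\Xi_j^\ti$ alone, is stated in \cite[Theorem 5.5]{KSV}. We do not reprove it, as it does not hold in that form. Take $n=3$ and $g=1$, and let $Q\subset\GM_3$ be the archimedean quadratic module generated by $-(\Xi_1+\Xi_1^\ti)^2$ and $\pm(1-\Xi_1\Xi_1^\ti)$. No real $3\times3$ matrix is both antisymmetric and orthogonal, so $K_Q=\emptyset$ and the statement would give $-1\in Q$. Now evaluate at $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\oplus0$ and take the upper left block. This is a unital $*$-homomorphism $\GM_3\to\M_2(\R)$ that annihilates the generators of $Q$. It maps $Q$ to positive semidefinite matrices, so $-1\notin Q$.
\end{rem}

\begin{thebibliography}{Schm}

\bibitem[AU]{AU} V. Astier, T. Unger, \emph{Signatures of hermitian forms, positivity, and an answer to a question of Procesi and Schacher}, arXiv:1511.06330.

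\bibitem[Hel]{Hel} J.~W. Helton, \emph{``Positive'' noncommutative polynomials are sums of squares}, Ann. of Math. 156 (2002), 675--694.

\bibitem[HJ]{HJ} R.~A. Horn, C.~R. Johnson, \emph{Matrix analysis}, 2nd ed., Cambridge University Press, 2013.

\bibitem[K\v{S}V]{KSV} I. Klep, \v{S}. \v{S}penko, J. Vol\v{c}i\v{c}, \emph{Positive trace polynomials and the universal Procesi-Schacher conjecture}, Proc. London Math. Soc. 117 (2018), 1101--1134. Statements and numbering refer to arXiv:1702.01753.

\bibitem[KU]{KU} I. Klep, T. Unger, \emph{The Procesi-Schacher conjecture and Hilbert's 17th problem for algebras with involution}, J. Algebra 324 (2010), 256--268.

\bibitem[Mar]{Mar} M. Marshall, \emph{Positive polynomials and sums of squares}, Math. Surveys Monogr. 146, Amer. Math. Soc., 2008.

\bibitem[Pro1]{Pro76} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976), 306--381.

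\bibitem[Pro2]{Pro87} C. Procesi, \emph{A formal inverse to the Cayley-Hamilton theorem}, J. Algebra 107 (1987), 63--74.

\bibitem[PS]{PS} C. Procesi, M. Schacher, \emph{A non-commutative real Nullstellensatz and Hilbert's 17th problem}, Ann. of Math. 104 (1976), 395--406.

\bibitem[PSw]{PSw} C. Procesi, G. Schwarz, \emph{Inequalities defining orbit spaces}, Invent. Math. 81 (1985), 539--554.

\bibitem[Put]{Put} M. Putinar, \emph{Positive polynomials on compact semi-algebraic sets}, Indiana Univ. Math. J. 42 (1993), 969--984.

\bibitem[SS]{SS} Y. Savchuk, K. Schm\"udgen, \emph{Positivstellens\"atze for algebras of matrices}, arXiv:1004.1529.

\bibitem[Schm]{Schm} K. Schm\"udgen, \emph{The $K$-moment problem for compact semi-algebraic sets}, Math. Ann. 289 (1991), 203--206.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Linear representations of finite groups}, Grad. Texts in Math. 42, Springer, 1977.

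\end{thebibliography}

\end{document}
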